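# Minimum periods on surfaces with boundary: exact values and Chas's conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nielsen and Wang showed that the largest possible minimum period of a homeomorphism of a closed orientable surface of genus $g\ge3$ is $2g-2$. For surfaces with $b$ boundary circles, we compute this number exactly, in both orientation classes, whenever it exceeds $2g-2$, and for all $b\ge 2g-1$. For infinitely many surfaces, every extremal orientation-preserving map is isotopic to a pseudo-Anosov map. We prove one of the two conjectures in Chas's thesis and disprove the other. We also find the sharp uniform bound for non-orientable surfaces.

## 1. Introduction

Let $\Sigma_{g,b}$ be the compact connected orientable surface of genus $g$ with $b$ boundary circles, and put
$$X=-\chi(\Sigma_{g,b})=2g+b-2.$$
For a homeomorphism $f$, let $m(f)$ be the least $k\ge1$ such that $f^k$ has a fixed point. Let $m^+(g,b)$ and $m^-(g,b)$ be the maxima of $m(f)$ over orientation-preserving and orientation-reversing homeomorphisms of $\Sigma_{g,b}$. A map attaining the maximum is *extremal*.

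### Known results

For $g\ge3$, Nielsen [N] and Wang [W] proved $m^\pm(g,0)=2g-2$. Dicks and Llibre [DL] completed the closed case of genus two.

The best results with boundary are due to Chas [C]. She treated genus at most two. For $g\ge2$ and $b\ge1$ she proved
$$m^\pm(g,b)\le X,\qquad m^+(g,b)\le 4g+2,\qquad m^-(g,b)\le 4g+4(-1)^g .$$
The last two bounds are attained for $b\ge6g+6$ and $b\ge 6g+2+8(-1)^g$ respectively. For smaller $b$ she gave lower bounds, sufficient conditions for $m^\pm=X$, and the value $m^-=b$ for odd $b\le2g-2$.

For non-orientable surfaces of genus $g\ge3$, Wu and Zhao [WZ] proved the bound $12g-24$. Chas's theorem, applied to the orientation cover, gives $4g-2$.

The *Dold coefficients* $a_n(f)\in\mathbb Z$ are defined from the Lefschetz numbers by $L(f^k)=\sum_{n\mid k}n\,a_n(f)$. See [GMM] for recent work on them. Let $\bar f$ be the map of the closed surface obtained from $f$ by collapsing each boundary circle to a point. Chas made two conjectures.

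1. [C, §9.1] On a closed surface of genus $g\ge2$, the first negative Dold coefficient has index at most $4g+2$ in the orientation-preserving case, and at most $4g+4(-1)^g$ in the reversing case.
2. [C, §11.1] For $g\ge2$, the value $m^+(g,b)$ is attained by some $f$ with $\bar f$ isotopic to a map of finite order.

### New results

Fix $g$. Let $S^+$ be the set of integers of either of the forms

- $n=2g-2+p$, where $p$ is a positive divisor of $n$;
- $n=2g-2+p_1+p_2+p_3$, where $p_1,p_2,p_3$ are pairwise coprime positive divisors of $n$.

Let $S^-$ consist of $2g-2$, $2g$, and

- for odd $g$, all $n=2g-2+p$, where $p$ is a positive even divisor of $n$;
- for even $g$, all $n=2g-2+p_1+p_2$, where $p_1,p_2$ are positive divisors of $n$ with $\gcd(p_1,p_2)=2$.

Call a tuple of integers $(n,u,v,i,j)$ *admissible* if $1\le u,v\le n$, $\gcd(n,u,v)=1$, and
$$n-\gcd(n,u)-\gcd(n,v)-\gcd(n,u+v)=2g-2,\qquad 2n+iu+jv=X .$$
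Then $n\in S^+$. The *value* of the tuple is $\min(n,\ n+iu,\ n+jv,\ X-n)$.

For each sign, put $\mu^\pm(g,b)=X$ if $X\in S^\pm$. Otherwise:

- $\mu^-(g,b)$ is the maximum of $\min(n,X-n)$ over $n\in S^-$.
- $\mu^+(g,b)$ is the maximum of the values of admissible tuples and of the numbers $\min(2g-2+p,\ b-p)$ for positive $p\mid 2g-2$.

Each maximum is a finite computation.

**Theorem 1.** For $g\ge3$ and $b\ge1$,
$$\mu^\pm(g,b)\le m^\pm(g,b)\le\max\{\mu^\pm(g,b),\,2g-2\}.$$
Moreover, $m^\pm(g,b)=\mu^\pm(g,b)$ for all $b\ge2g-1$, and $m^-(g,b)=\mu^-(g,b)$ for all odd $b$. Also $m^\pm(g,b)=X$ if and only if $X\in S^\pm$.

**Theorem 2.** Chas's first conjecture holds, and both bounds are sharp.

**Theorem 3.** Consider orientation-preserving maps.

(a) If $5g+2\le b\le6g-6$, then $m^+(g,b)=b-2g+2$, and no extremal $f$ has $\bar f$ isotopic to a map of finite order. So Chas's second conjecture is false.

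(b) If $g\equiv268\pmod{23!}$, then $m^+(g,2g+33)=2g+10$, and every extremal map is isotopic to a pseudo-Anosov map.

**Theorem 4.** Let $g\ge2$, $b\ge1$ and $X\notin S^+$. Then $b\ge5$ and
$$g+1\le m^+(g,b)\le X/2=g-1+b/2 .$$
For each $b\ge5$, we have $m^+(g,b)=g+1$ for all sufficiently large $g\equiv-1\pmod{b!}$.

**Theorem 5.** A homeomorphism of a compact connected non-orientable surface of genus $g\ge3$ satisfies $m(f)\le2g$ if $g$ is odd, and $m(f)\le 2g-2$ if $g$ is even. These bounds are attained whenever there are at least $3g+2$ boundary circles.

The exact value of $m^\pm(g,b)$ remains open in general when $b\le2g-2$ and $X\notin S^\pm$. Theorem 1 shows that it is then at most $2g-2$.

As in [N] and [C], we start from the symmetry of the characteristic polynomial. The new step is to read the coefficients of the zeta function as counts of monomials. This proves Theorem 2, and hence Chas's uniform bounds, without Thurston theory. It also determines the zeta function of any map that could violate Theorem 1 (Section 4). One family remains, which we handle with the Poincaré–Birkhoff theorem (Section 6).

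## 2. Zeta functions

The Lefschetz zeta function is
$$\zeta_f(t)=\exp\sum_{k\ge1}\frac{L(f^k)}k t^k=\prod_{n\ge1}(1-t^n)^{-a_n(f)}=\prod_i\det(1-tf_{*i})^{(-1)^{i+1}},$$
where $f_{*i}$ is the action on rational homology. A polynomial $F$ of degree $d$ is *reciprocal* if $t^dF(1/t)=F(t)$, and *antireciprocal* if $t^dF(1/t)=-F(t)$.

For a homeomorphism of a closed surface, write
$$P=\det(1-tf_{*1})=\sum c_jt^j,\qquad h=P(1),\qquad Z=\zeta_f=\sum z_kt^k,$$
with $z_k=0$ for $k<0$. Suppose the surface is orientable of genus $g$.

If $f$ preserves orientation, then $Z=P/(1-t)^2$ and $c_{2g-j}=c_j$. Substituting in $z_k=\sum_{j\le k}(k+1-j)c_j$ gives
$$z_k-z_{2g-2-k}=\sum_j(k+1-j)c_j=h(k-g+1).\tag{1}$$
This is formally the Riemann–Roch identity for the zeta function of a curve over a finite field.

If $f$ reverses orientation, then $Z=P/(1-t^2)$ and $c_{2g-j}=(-1)^{g+j}c_j$. Now $z_k$ is the sum of the $c_j$ with $j\le k$ and $j\equiv k \pmod 2$. Hence
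$$z_k+z_{2g-2-k}=h\ \text{ if }k\equiv g \pmod 2,\qquad z_k=z_{2g-2-k}\ \text{ otherwise}.\tag{2}$$

Every series in $1+t\mathbb Z[[t]]$ is uniquely a product $\prod(1-t^n)^{-a_n}$ with $a_n\in\mathbb Z$. Call it **$N$-positive** if $a_n\ge0$ for all $n<N$. In that case, take $a_n$ variables of weight $n$ for each $n<N$. For $k<N$, the coefficient of $t^k$ is the number of monomials of weight $k$. We call the weights $p_1\le\dots\le p_r$ of these variables the *weights* of the series.

A *boundary orbit* of a homeomorphism is an orbit of boundary circles. Its period is the number of circles in it.

**Lemma 2.1.** Let $f$ be a homeomorphism of a compact surface with $m(f)\ge N$. Then $\zeta_{\bar f}$ is $N$-positive, and its weights are the periods less than $N$ of the boundary orbits. If $f$ reverses orientation, these weights are even. If $f$ preserves orientation, then
$$\zeta_f=\zeta_{\bar f}\prod(1-t^p),\tag{3}$$
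where $p$ runs over the periods of all boundary orbits.

*Proof.* The homology sequences of pairs give
$$L(\bar f^k)=L(f^k)-L(f^k|_\partial)+\#\{\text{boundary circles invariant under }f^k\}.$$
For $k<N$ the first two terms vanish. If $f$ preserves orientation, the second term always vanishes. Finally, an orientation-reversing circle homeomorphism has a fixed point. ∎

We will use the following consequence of the strict concavity of the logarithm.

**(P)** Among real numbers $y_1,\dots,y_k\in[1,M]$ with a given sum, the product is least exactly when all but at most one of them equal $1$ or $M$. This least product increases strictly with the sum.

**Lemma 2.2.** Let $g\ge2$ and let $n\in S^+$ exceed $3g+3$. If $n$ arises from a single divisor, then $n=4g-4$. If it arises from a triple, then $n\in\{4g,4g+2\}$.

*Proof.* The first claim holds because $p\mid 2g-2$. For a triple $p_1\le p_2\le p_3<n$, we have $p_1p_2p_3\le n$ and $p_1+p_2+p_3>n/3+4$. If $p_3\le n/3$, then (P) gives $p_1p_2p_3>1\cdot3\cdot n/3=n$, a contradiction. So $p_3=n/2$ and $p_1p_2\le2$, which gives the claim. ∎

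## 3. The first negative Dold coefficient

**Lemma 3.1.** Let $F$ be an $N$-positive antireciprocal polynomial of degree $d$. Then $N\le d$, and $2N\le d+p$ for every weight $p$ of $F$. If $F\neq1-t^d$, then $N<3d/4$.

*Proof.* The leading coefficient is $-1$, so $N\le d$. For $d-N<k<N$, the coefficients of $t^k$ and $t^{d-k}$ are nonnegative and opposite, so they vanish. Thus no such $k$ is a multiple of $p$, which gives $2N-d\le p$.

If $F\ne1-t^d$, its first nonconstant term has degree $k<d/2$. Either $N\le k$, or $k$ is a weight and $2N\le d+k$. ∎

**Lemma 3.2.** Let $F$ be an $N$-positive reciprocal polynomial of degree $d$, with $1\le d<N$. Then $F=(1-t^{d+p})/(1-t^p)$ for some $p\mid d$.

*Proof.* There is a unique monomial $w$ of weight $d$. If there is a monomial of weight $k\le d$, then there is one of weight $d-k$. So every monomial of weight at most $d$ divides $w$.

Let $x$ be a variable of least weight $p$. If $w$ involved another variable $y$, then $wx/y$ would have weight at most $d$ and would not divide $w$. Hence $w=x^{d/p}$ and $F=1+t^p+\dots+t^d$. ∎

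Now let $P\in\mathbb Z[t]$ be any reciprocal polynomial of degree $2g\ge2$ with $P(0)=1$, and suppose $Z=P/(1-t)^2$ is $N$-positive. Identity (1) still holds. For $2\le k\le r$ put
$$F_k=Z\prod_{i\le k}(1-t^{p_i}),\qquad d_k=2g-2+p_1+\dots+p_k .$$
Then $F_k$ is an $N$-positive polynomial of degree $d_k$ with weights $p_{k+1},\dots,p_r$, and
$$t^{d_k}F_k(1/t)=(-1)^kF_k(t),\qquad \frac{F_k}{(1-t)^{k-2}}\Big|_{t=1}=h\,p_1\cdots p_k.\tag{4}$$
If $F_3=1-t^n$, then $\prod_{i\le 3}(1-t^{p_i})$ divides $(1-t)^2(1-t^n)$. So $p_1,p_2,p_3$ are pairwise coprime divisors of $n$, and $n\in S^+$.

**Lemma 3.3.** Suppose $h\ge1$ and $N>g+1$. Then $r\ge2$, $p_1\le g$ and $p_2\le g+1$. If there is no third weight at most $g+1$, then $d_2\le3g$.

*Proof.* By (1), $z_g\ge1$ and $z_{g+1}\ge2$. This gives the first claims. If only two variables occur in these weights, then $\gcd(p_1,p_2)=1$. The existence of two distinct monomials of weight $g+1$ then forces $p_1p_2\le g+1$. Hence $p_1+p_2\le g+2$. ∎

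**Proposition 3.4.** If $g\ge2$ or $h\neq0$, then $N\le4g+2$.

*Proof.* Suppose $N>4g+2$. Since $z_{2g}=h(g+1)$, we have $h\ge0$. If $h=0$, then $Z$ is a reciprocal polynomial of degree $2g-2$ by (1), and Lemma 3.2 gives $N\le4g-4$. So $h\ge1$, and $d_2\le4g-1$ by Lemma 3.3.

If $F_2=1+t^{d_2}=(1-t^{2d_2})/(1-t^{d_2})$, then $N\le2d_2$. But (4) gives $hp_1p_2=2$, so $d_2\le2g+1$, a contradiction.

Otherwise $F_2$ has a nonconstant term of degree at most $d_2/2$. So there is a third weight $p_3\le d_2/2$. If $p_3\le g+1$, then $d_3\le5g$. If not, then $d_2\le 3g$ and $d_3\le9g/2$. Thus $d_3\le5g$ in both cases.

Since $N>15g/4$, Lemma 3.1 gives $F_3=1-t^{d_3}$ and $N\le d_3$. For $g=1$ this gives $N\le5$. For $g\ge2$ we have $d_3\in S^+$, so $N\le4g+2$ by Lemma 2.2. Both are contradictions. ∎

**Proof of the bounds in Theorem 2.** Proposition 3.4 covers the orientation-preserving case. Let $f$ reverse orientation, and let $Z$ be $N$-positive.

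If $g$ is odd, (2) gives $z_{2g-2}=1$ and $z_{4g-4}=0$. The square of a monomial of weight $2g-2$ has weight $4g-4$, so $N\le4g-4$.

Let $g$ be even and suppose $N>4g+4$. By (2), $z_{2g-2}=h-1$, so $z_{2g}=h\ge1$. Also $z_k=0$ for odd $k>2g-2$. A monomial of smaller odd weight, multiplied by one of weight $2g$, would contradict this.

So $Z$ is even, and $P(t)=R(t^2)$ with $R$ reciprocal of degree $g$ and $R(1)\neq0$. The series $R(s)/(1-s)^2$ is $\lceil N/2\rceil$-positive. Proposition 3.4 gives $\lceil N/2\rceil\le2g+2$, a contradiction. ∎

Sharpness is proved at the end of Section 5.

## 4. Rigidity of the zeta function

We keep the setting of Proposition 3.4.

**Proposition 4.1.** Let $g\ge2$, $N\ge2g+3$ and $n=2g-2+p_1+\dots+p_r$. Suppose the possibly empty interval $[N,n-N]$ contains none of $3g$, $4g$, $4g+2$. Then $r\in\{1,3\}$, $n\in S^+$, and
$$Z=\frac{1-t^n}{\prod_{i=1}^r(1-t^{p_i})}.$$

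*Proof.* As before $h\ge0$, and Lemma 3.2 settles the case $h=0$. Assume $h\ge1$, so that $r\ge2$. Put $Q=F_r$, $\varepsilon=(-1)^r$ and $D=n-2N$. Since $Q\equiv1 \pmod{t^N}$, (4) shows that
$$Q=1+\varepsilon t^n+(\text{terms with degrees in }[N,n-N]),\qquad n\ge N .$$

If $r=2$, Lemma 3.3 gives $n\le3g<2N$, so $Q=1+t^n$. Then $hp_1p_2=2$ and $n\le2g+1<N$, which is impossible. So $r\ge3$.

By (4), $Q$ vanishes at $1$ to order exactly $r-2$. It therefore suffices to show $Q=1-t^n$. This is immediate if $D<0$.

Assume $D\ge0$. Since $N\le4g+2$, the hypothesis on the interval gives
$$D\le g-4,\qquad\text{or}\qquad N>3g\ \text{ and }\ D\le g-2.\tag{5}$$
Note also that
$$p_1+\dots+p_r=(2N-2g+2)+D\ge2g+8+D.\tag{6}$$

*Step 1: $p_r>D$.* Suppose all weights are at most $D$. By (5) and (6), $r\ge4$. Lemma 3.1, applied to $F_3$ and $p_4$, gives
$$p_1+p_2+p_3+p_4\ge2N-2g+2\ge2g+8.\tag{7}$$
If $N>3g$, this sum exceeds $4D$, which is impossible. So $D\le g-4$, and (7) gives $p_1+p_2\ge16$. By (6) and (7), the weights after the fourth have sum at most $D$, whereas $p_3+p_4\ge g+4$. Hence $r\le5$.

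Put $K=d_2/2=g-1+(p_1+p_2)/2<N$. Let $M$ be the number of monomials of weight at most $K$ in the variables of weights $p_3,\dots,p_r$. Since $F_2$ is reciprocal,
$$p_1p_2\le F_2(1)\le2M .$$
By (7), $K<p_1+p_2+(p_3+p_4)/2\le2p_3+p_4$. Also $3p_3\ge2g+8-p_4>g$, so $K<4p_3$. Thus each monomial counted by $M$ has total degree at most two, or is the cube of the third variable. There are at most three variables, so $M\le11$.

Now $p_1p_2\le22$ and $p_1+p_2\ge16$ force $p_1=1$ and $15\le p_2\le22$. By (7),
$$2p_3\ge p_2+p_3\ge g+11>K .$$
So $M\le4$ and $p_2\le8$, a contradiction.

*Step 2: factorization.* Since $r\geq 3$, the polynomial $1-t^{p_r}$ divides $Q$. So the coefficients of $Q$ sum to zero on each residue class of exponents modulo $p_r$. By Step 1, the integers in $[N,n-N]$ lie in distinct classes.

If $p_r\nmid n$, the terms $1$ and $\varepsilon t^n$ are each cancelled by one middle term. If $p_r\mid n$, then either $Q=1-t^n$ or, by symmetry, $Q=1-2t^{n/2}+t^n$. So, unless $Q=1-t^n$,
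$$Q=(1-t^{n_1})(1-\varepsilon t^{n_2}),\qquad n_1+n_2=n,\quad N\le n_1,n_2\le E:=n-N .$$

*Step 3: this factorization is impossible.* The order of vanishing at $1$ gives $r\in\{3,4\}$. By (6), $\sum p_i=E+N-2g+2\ge E+5$.

If $r=3$, then (4) gives $p_1p_2p_3\le2E$. But (P), applied on $[1,E]$, gives $p_1p_2p_3\ge4E$.

If $r=4$, then (4) gives $\prod p_i\le n_1n_2\le E^2$. A primitive $p_i$-th root of unity is a root of $Q$, so $p_i$ divides $n_1$ or $n_2$. It is a proper divisor, since $p_i<N$. Thus $p_i\le E/2$.

We have $E\ge7$. If $E=7$, all $p_i$ equal $1$, contradicting the bound on their sum. So $E\ge8$, and (P) gives $\prod p_i\ge E^2$, with equality only for $(1,4,E/2,E/2)$. Equality must hold, so $n=2E$ with $E$ even, and $\sum p_i=E+5$ is odd. This contradicts $\sum p_i=n-2g+2$. ∎

**Corollary 4.2.** Let $f$ be an orientation-preserving homeomorphism of $\Sigma_{g,b}$, with $g\ge2$ and $X\notin S^+$. Suppose $N=m(f)\ge2g+3$ and $[N,X-N]$ contains none of $3g,4g,4g+2$.

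Then $\zeta_{\bar f}$ has the form in Proposition 4.1, with $n\in S^+\cap[N,X-N]$. Moreover $2X<5N$, and the periods of the boundary orbits are exactly $p_1,\dots,p_r$ and $X-n$.

*Proof.* Apply Lemma 2.1 and Proposition 4.1, noting that $N\le n\le X$. The boundary orbits of period at least $N$ contain $X-n$ circles in total. This number is nonzero because $X\notin S^+$, so it is at least $N$. As in (5), $X-2N\le g-2<N/2$. Hence $X-n<2N$, and there is only one such orbit. ∎

## 5. Constructions

We prove $m^\pm\ge\mu^\pm$. The gluing constructions extend those in [C].

### Blocks

Let $p_1,p_2,p_3$ be pairwise coprime divisors of $n$ with $p_1+p_2+p_3\equiv n\pmod 2$. Then there are $x_1,x_2,x_3\in\mathbb Z/n$ with sum zero and $\gcd(x_l,n)=p_l$.

To see this, work modulo each prime power in the factorization of $n$. If the prime divides $p_l$, take $x_l=p_l$, and let the other two be $1$ and $-1-p_l$. If it divides no $p_l$, it is odd by the parity condition, and we take $(1,1,-2)$. After multiplying by a unit, we may assume $x_1=p_1$.

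The connected $\mathbb Z/n$-cover of a pair of pants with boundary monodromies $x_l$ has Euler characteristic $-n$. Under the deck generator, every point has period $n$, and the boundary orbits have periods $p_1,p_2,p_3$. Call this surface with this map $B(n;p_1,p_2,p_3)$.

Taking $u=p_1$, $v\equiv x_2$ and $j=0$ also proves the following.

**Lemma 5.1.** If $n\in S^+$ arises from a triple in which some $p_l$ divides $X$, then some admissible tuple has value $\min(n,X-n)$.

### Joining

Two boundary orbits of the same period of orientation-preserving maps can be joined by annuli without creating periodic points. Map each annulus $S^1\times[0,1]$ to the next by $(z,s)\mapsto(\psi_s(z),s^2)$, where $\psi_s$ is an isotopy between the two boundary maps.

If $X\in S^+$ arises from a triple, then $B(X;p_1,p_2,p_3)$ gives $m^+\ge X$.

Let $n=2g-2+p$ with $p\mid n$. If $X=n$, join the two orbits of period $1$ in $B(n;p,1,1)$ to each other. If $k=X-n>0$, join them to the two orbits of period $1$ in $B(k;k,1,1)$. We obtain a map of $\Sigma_{g,b}$ with minimum period $X$ or $\min(n,X-n)$ respectively.

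### Admissible tuples

**Proposition 5.2.** If an admissible tuple has value $\nu\ge1$, then $m^+(g,b)\ge\nu$.

*Proof.* Let $Y$ be a large disc with two small holes centred at $(\pm1,0)$. Let $A_1,A_2$ be thin round annuli about the holes, with core circles of radius $\sqrt2$. Both cores pass through $*=(0,1)$. Let $I_l$ be the horizontal segment running outward from the $l$-th hole to the outer boundary. It crosses $A_l$ once and misses the other annulus.

Consider the following smooth isotopy of $Y$, of duration one. First rotate the circles of $A_1$ through between $0$ and $i$ full turns, with exactly $i$ turns on the core and none near $\partial A_1$. Then do the same on $A_2$ with $j$ turns. Repeating this isotopy defines a flow $\phi_s$ on $M=Y\times\mathbb R/\mathbb Z$, tangent to $\partial M$.

Define $\xi\in H^1(M;\mathbb Z)$ on loops by
$$\xi=n\cdot(\text{degree in }\mathbb R/\mathbb Z)+u\,w_1+v\,w_2,$$
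where $w_l$ is the winding number about the $l$-th hole. The number $w_l$ counts signed crossings of $I_l$.

In one cycle of the isotopy, the signed count for an orbit lies between $0$ and $i$ for $I_1$, and between $0$ and $j$ for $I_2$. So each cycle contributes at least $\nu$ to $\xi$. In particular $\xi\ge\nu$ on every closed orbit. On the orbit of $*$ we have $\xi=n+iu+jv=X-n$.

We use the averaging argument of Schwartzman and Fried [S, F]. A closed form $\omega$ representing $\xi$ has integral at least $\nu T-O(1)$ along every orbit segment of duration $T$. For large $T$, the closed form $T^{-1}\int_0^T\phi_s^*\omega\,ds$ is therefore positive on the flow direction. It defines a fibration $M\to S^1$ in the class $\xi$, whose fibre $F$ is a cross-section of the flow.

Since $\gcd(n,u,v)=1$, the fibre is connected. Its fundamental group $\ker\xi$ projects isomorphically onto a subgroup of index $n$ in $\pi_1Y$, so $\chi(F)=-n$. The three boundary tori contain $\gcd(n,u)$, $\gcd(n,v)$ and $\gcd(n,u+v)$ circles of $\partial F$. So $F$ has genus $g$.

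The first-return map is an orientation-preserving diffeomorphism of $F$. Its periods are the values of $\xi$ on closed orbits, so they are at least $\nu$. Blow up each of the $X-n$ points of $F$ on the orbit of $*$ to its circle of tangent rays. The result is a homeomorphism of $\Sigma_{g,b}$ with minimum period at least $\nu$. ∎

This proves $m^+\ge\mu^+$.

### Reversing orientation

For $n\in S^-$, choose a surface with a map, $(W,\psi)$, from the table. "Capped" means that the first boundary orbit is filled with discs.

| $g$ | $n$ | $(W,\psi)$ | invariant circles used |
|---|---|---|---|
| odd | $2g-2+p$ | $B(n/2;p/2,1,1)$ | 2 |
| odd | $2g-2$ | $B(2g-2;g-1,1,1)$, capped | 2 |
| even | $2g-2+p_1+p_2$ | $B(n/2;p_1/2,p_2/2,1)$ | 1 |
| even | $2g$ | $B(2g;g,1,1)$, capped | 1 |
| even | $2g-2$ | $B(g-1;1,1,1)$ | 3 |

In each case $-\chi(W)=m(\psi)=n/2$. On $W\times\{0,1\}$ put $f(x,0)=(x,1)$ and $f(x,1)=(\psi x,0)$.

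Join the two copies of each used circle by an annulus. Extend $f$ over it by
$$(z,s)\mapsto(e^{i\theta(s)}z,\ 1-\tau(s)).$$
Here $\tau$ is an increasing homeomorphism of $[0,1]$ that commutes with $s\mapsto1-s$ and has fixed set $\{0,1\}\cup[\frac13,\frac23]$. The function $\theta$ matches the boundary rotations and is constant on $[\frac13,\frac23]$.

The resulting surface is orientable, with genus $g$ and Euler characteristic $-n$, and $f$ reverses orientation. If each constant angle is an irrational multiple of $\pi$, then $m(f)=n$. This handles $X=n$.

If $k=X-n>0$, take the angle $2\pi/k$ in one annulus. Remove small invariant discs about an orbit of period $k$ on its core. This gives a map of $\Sigma_{g,b}$ with $m(f)\ge\min(n,k)$. Thus $m^-\ge\mu^-$.

These constructions also work for $g=2$. Applying them with $X=4g+2\in S^+$ and $X=4g+4(-1)^g\in S^-$, and using Lemma 2.1, proves the sharpness in Theorem 2.

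## 6. Maps with four boundary orbits

**Proposition 6.1.** Let $f$ be an orientation-preserving homeomorphism of $\Sigma_{g,b}$, $g\ge2$, with $m(f)=N$ and $2X<5N$. Suppose its boundary orbits have periods $p_1,p_2,p_3,n'$. Suppose that $n'\ge N$, that $n=X-n'\ge N$, and that the $p_l$ are pairwise coprime divisors of $n$. Then:

(a) either some $p_l$ divides $n'$, or $f$ is isotopic to a pseudo-Anosov map;

(b) some admissible tuple has value at least $N$.

We use two known results.

**Standard form** (Jiang–Guo [JG, Lemma 3.6]; restated in [C, Chapter 4]). An orientation-preserving homeomorphism of a compact surface with $\chi<0$ is isotopic to a map $\varphi$ that preserves a family of disjoint annuli. The complementary pieces have $\chi<0$, and their return maps are periodic or pseudo-Anosov.

Suppose $\varphi^k$ fixes an interior point of a piece, or fixes an unstable prong at a boundary circle of a pseudo-Anosov piece. Then $\varphi^k$ has an essential fixed point class, so every homotopic map has a fixed point. For a pseudo-Anosov map, a boundary circle with $c$ fixed prongs contributes index $-c$, and a circle whose prongs move contains no fixed point.

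**Topological Poincaré–Birkhoff theorem** (Kerékjártó; see [G] or [YX, Theorem 1.1]). Let a homeomorphism of the closed annulus be isotopic to the identity and have a lift that moves the two boundary lines in opposite directions. If every essential simple closed curve meets its image, then the homeomorphism has a fixed point.

*Proof of Proposition 6.1.*

*Step 1: counting pieces.* Let $\varphi$ be the standard form of any orientation-preserving map with minimum period at least $N$. Every orbit of prongs, and every periodic orbit in the interiors of the pieces, has at least $N$ elements.

Call the union $W$ of an orbit of pieces a *part*. Let $r(W)$ be its number of boundary orbits.

If $W$ is pseudo-Anosov, the Euler–Poincaré formula gives
$$2|\chi(W)|=\#\{\text{boundary prongs}\}+\sum_{\text{interior singularities}}(\#\text{prongs}-2)\ \ge\ r(W)N.\tag{8}$$
If $\varphi|_W$ has finite order $\sigma$, the Riemann–Hurwitz formula gives
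$$|\chi(W)|=\sigma\,(2\gamma-2+r(W))+\sum(\sigma-q).\tag{9}$$
Here $\gamma$ is the genus of the quotient, and $q$ runs over the periods of the exceptional orbits. We have $\sigma\ge N$ and $\sigma-q\ge q\ge N$.

Call $W$ a *pants part* if it is periodic with $\gamma=0$, $r(W)=3$ and no exceptional orbits. Formulas (8) and (9) show that:

- every part satisfies $2|\chi(W)|\ge(r(W)-1)N$;
- if $r(W)\ge2$ and $W$ is not a pants part, then $2|\chi(W)|\ge r(W)N$.

Suppose there are $k$ parts and the whole surface has $\rho$ boundary orbits. Connectedness gives $\sum r(W)\ge\rho+2(k-1)$. Hence the whole surface satisfies
$$2|\chi|\ge(\rho+k-2)N.\tag{10}$$

*Step 2: collapsing the fourth orbit.* Collapse each of the $n'$ circles of the fourth orbit to a point. We obtain a map $f'$ of a surface $\Sigma'$, with $m(f')\ge N$, three boundary orbits, and
$$|\chi(\Sigma')|=n\le X-N<3N/2.$$
By (10), its standard form has one part. This part has at least three boundary orbits, so it must be a pants part, and there are no annuli.

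Thus $f'$ is isotopic to the deck generator $\varphi_0$ of a $\mathbb Z/n$-cover of a pair of pants. Let $x_1,x_2,x_3\in\mathbb Z/n$ be the boundary monodromies. Their sum is zero, and $\gcd(x_l,n)=p_l<n$.

*Step 3: proof of (a).* Let $\varphi$ be the standard form of $f$. By (10) it has at most two parts.

Suppose there are two. Since $2X<5N$, the inequalities of Step 1 force both to be pants parts, each containing two boundary orbits of $\Sigma_{g,b}$. Let $\sigma$ be the order of the part containing the fourth orbit. Then $n'\mid\sigma$ and $\sigma\le X-N<2n'$. So $\sigma=n'$, and some $p_l$ divides $n'$.

Suppose there is one part. Then $r(W)=4$ and there are no annuli. If $\varphi$ is periodic, (9) gives $X=2\sigma$, and again $\sigma=n'$. This proves (a).

If some $p_l$ divides $n'$, Lemma 5.1 proves (b). From now on let $\varphi$ be pseudo-Anosov.

By (8) and $2X<5N$, there are no interior singularities, and each boundary orbit carries exactly one orbit of prongs. The lengths $\ell_1,\dots,\ell_4$ of these orbits satisfy
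$$\sum\ell_l=2X,\qquad N\le\ell_l<2N.$$
Since $n'\mid\ell_4$, we have $\ell_4=n'$. Put $e_l=\ell_l-n$ for $l\le3$. Then
$$e_1+e_2+e_3=n'-n.\tag{11}$$

*Step 4: $\ell_l\le X-N$.* We use the reciprocity of the dynamical zeta function (compare [HT]).

Let $\hat\Sigma$ be the double cover that orients the unstable foliation. Let $\hat\varphi$ be the lift preserving that orientation. We compute the contributions to $L(\hat\varphi^k)-L(\varphi^k)$.

- An interior fixed point where the unstable direction is preserved has index $-1$ and two fixed lifts. It contributes $-1$.
- An interior fixed point where that direction is reversed has index $+1$ and no fixed lift. It contributes $-1$.
- A fixed prong has two fixed lifts. It contributes $-1$.

Therefore
$$\Theta:=\zeta_{\hat\varphi}/\zeta_\varphi=\prod_{\mathcal O}(1-t^{|\mathcal O|}),$$
where $\mathcal O$ runs over the interior periodic orbits and the four orbits of prongs.

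If $\hat\Sigma$ is connected, then $\Theta$ is $\det(1-t\hat\varphi_*)$ on the $(-1)$-eigenspace of the deck involution in $H_1(\hat\Sigma;\mathbb Q)$. This space has dimension $X$. If $\hat\Sigma$ is disconnected, then $\Theta(t)=\zeta_\varphi(\pm t)$. In both cases, using (3), $\Theta$ is a reciprocal or antireciprocal polynomial of degree $X$.

All $|\mathcal O|$ are at least $N$. So for $0<k<2N$, the coefficient of $t^k$ in $\Theta$ is minus the number of orbits of length $k$. Thus the coefficient of $t^{\ell_l}$ is nonzero, and so is that of $t^{X-\ell_l}$. As $\ell_l<2N\le X$, we conclude that $X-\ell_l\ge N$.

Together with (11), this gives
$$N\le n+\sum_{l\in J}e_l\le X-N\qquad\text{for every }J\subseteq\{1,2,3\}.\tag{12}$$
Indeed, the middle expression equals $n$, $n'$, some $\ell_l$, or some $X-\ell_l$.

*Step 5: if $e_l\neq0$, then $e_l$ has a divisor $\delta_l\equiv x_l\pmod n$, possibly negative.*

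Put $p=p_l$, and let $C$ be a circle in the $l$-th boundary orbit. Let $\varphi'$ be the map induced by $\varphi$ on $\Sigma'$. It is isotopic to $\varphi_0$.

Give $\Sigma'$ a $\varphi_0$-invariant hyperbolic metric with geodesic boundary. The cover corresponding to $\pi_1(C)$, together with its ideal points, is a closed annulus $A$. One boundary circle of $A$ is $C$. The other, $C_\infty$, contains the ideal points.

Lift an isotopy from $\varphi_0^p$ to $(\varphi')^p$. This gives homeomorphisms $G_0$ and $G$ of $A$, with lifts to the universal cover of $A$ that agree on the ideal points. We measure rotation numbers, in $\mathbb R$, using these lifts.

The periodic map $G_0$ has rotation number $a/q$ in lowest terms, where $q=n/p$. So $G$ has rotation number $a/q$ on $C_\infty$. On $C$ it has rotation number $a'/q'$ in lowest terms, where $q'=\ell_l/p$, because it permutes the $q'$ prongs transitively. These two numbers differ, since $e_l\neq0$.

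We claim that every fraction $a''/q''$ strictly between them, with $q''>0$, satisfies $pq''\ge N$.

The product of the transverse measures lifts to a $G$-invariant measure on $A\setminus C_\infty$, which is locally finite and positive on nonempty open sets. An essential simple closed curve in the interior of $A$ bounds, together with $C$, a region of finite measure. So the curve meets its image under every power of $G$. By a small perturbation, the same holds for all essential simple closed curves in $A$.

The Poincaré–Birkhoff theorem now gives a fixed point of $G^{q''}$. If $pq''<N$, then $q''<\min(q,q')$, so this point is not on $\partial A$. It projects to an interior point of $\Sigma'$ of $\varphi'$-period less than $N$. This is impossible, because the interior periodic points of $\varphi$ and the collapsed circles all have period at least $N$. The claim follows.

Define the *degree* of $(\alpha,\beta)\in\mathbb Z^2$ to be $p\beta$. By the claim, every nonzero lattice point in the cone spanned by $(a,q)$ and $(a',q')$ has degree at least $N$. Take the convex hull of these lattice points, and list in order the lattice points on its bounded edges:
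$$w_0=(a,q),\ w_1,\ \dots,\ w_k=(a',q').$$
As usual for such a hull, consecutive $w_s$ form a basis of $\mathbb Z^2$, and $w_{s-1}+w_{s+1}=c_sw_s$ with integers $c_s\ge2$.

The $w_s$ lie in the triangle with vertices $0,w_0,w_k$. So their degrees lie in $[N,X-N]$. Hence $c_sN\le2(X-N)<3N$, and every $c_s$ equals $2$.

Thus the $w_s$ form an arithmetic progression. Writing $w_1=(a_1,q_1)$, we get $e_l=k\,p(q_1-q)$.

Since $w_0,w_1$ form a basis, $aq_1\equiv\pm1\pmod q$. Since $\varphi_0^{x_l}$ rotates $C$ by $\pm1/q$, also $a(x_l/p)\equiv\pm1\pmod q$. Therefore $p(q_1-q)\equiv\pm x_l\pmod n$. We take $\delta_l=\pm p(q_1-q)$.

*Step 6: the tuple.* Let $E^+$ be the sum of the positive $e_l$, and let $-E^-$ be the sum of the negative ones. By (12),
$$n-E^-\ge N,\qquad E^++E^-\le X-2N<n/2 .$$

If all $e_l$ are nonzero, then $\sum\delta_l\equiv0\pmod n$ and $\sum|\delta_l|<n/2$, so $\sum\delta_l=0$. If some $e_l$ vanish, choose the missing $\delta_l\equiv x_l\pmod n$ so that the sum is zero, with all but at most one of them in $[-n/2,n/2]$.

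In either case $\delta_l\mid e_l$ and $0<|\delta_l|\le n$. Up to order and a common sign,
$$(\delta_1,\delta_2,\delta_3)=(u,v,-u-v),\qquad 1\le u,v\le n.$$
Each $|e_l|$ is a multiple of $u$, $v$ or $u+v$. So $E^\pm=i^\pm u+j^\pm v$ with nonnegative integers $i^\pm,j^\pm$.

By (11), the tuple $(n,u,v,\ i^+-i^-,\ j^+-j^-)$ is admissible. Its value is at least $n-E^-\ge N$. ∎

## 7. Proofs of the remaining theorems

### Proof of Theorem 4

For $b=1,2,3,4$ we have $X\in S^+$, using $p=1$, $p=2$, $(1,1,1)$ and $(1,1,2)$ respectively. So $b\ge5$.

*Upper bound.* Suppose $m(f)>X/2$, and let $p_1,\dots,p_r$ be the periods of all boundary orbits. Let $P$ and $h$ refer to $\bar f$. We show that $X\in S^+$.

If $r\ge2$, then (3) and reciprocity give $\zeta_f=1+(-1)^rt^X$. For $r=2$, setting $t=1$ gives $hp_1p_2=2$, so $b\le3$. For $r\ge4$, $\zeta_f$ would have a double root at $1$. So $r=3$, and $X\in S^+$ by the divisibility argument after (4).

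If $r=1$, then $(1-t)\zeta_f=P(t)(1+t+\dots+t^{b-1})$ is reciprocal of degree $X+1$. It therefore equals
$$1-t+c\,t^{(X+1)/2}-t^X+t^{X+1},$$
where $c=0$ if $X$ is even. Setting $t=1$ gives $c=hb$. The coefficients in each residue class modulo $b$ sum to $h$, so $|hb-h|\le2$. Hence $h=c=0$ and $\zeta_f=1-t^X$. Thus $b\mid X$, and $X\in S^+$.

*Lower bound.* Put $p=b-3$, and choose a multiple $n_1$ of $p$ in $[g+1,g+p]$. Then $n_2=X-n_1\ge g+1$. Let $q=1$ if $n_2$ is odd, and $q=2$ if $n_2$ is even. In the latter case $n_1\equiv p+1\pmod 2$, so $p$ is odd and $n_1$ is even.

Join $B(n_1;p,1,q)$ and $B(n_2;1,1,q)$ along their last orbits. This gives a map of $\Sigma_{g,b}$ with minimum period at least $g+1$.

*Equality.* Suppose $m(f)\ge g+2$, and write
$$(1-t)^2\Big/\prod(1-t^{p_i})=\sum C_kt^k,$$
with $C_k=0$ for $k<0$. By (3), this series agrees with $P$ modulo $t^{g+2}$. So $C_{g+1}=C_{g-1}$.

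The rational function has degree $2-b$. Hence, for all integers $k>2-b$, the coefficient $C_k$ is a quasi-polynomial in $k$ of period dividing $b!$. On the progression $g\equiv-1\pmod{b!}$, the difference $C_{g+1}-C_{g-1}$ is therefore a polynomial in $g$. Since $b\ge5$, its value at $g=-1$ is $C_0-C_{-2}=1$. So it has finitely many zeros. There are finitely many partitions of $b$, and the claim follows. ∎

### Proof of Theorem 1

Section 5 gives the lower bounds.

*Orientation-preserving maps.* If $X\in S^+$, use $m^+\le X$ [C, Proposition A]. Let $X\notin S^+$ and $N=m(f)$. By Theorem 4, $N\le X/2$. If $b<2g$, this gives $N\le2g-2$.

Let $b\ge2g$ and suppose $N>\mu^+$. We have $\mu^+\ge\min(n,X-n)$ for
$$n=2g-1,\ 2g,\ 2g+1,\ 2g+2,\ 3g,\ 4g,\ 4g+2 .$$
The first two come from $p=1,2$. The others come from Lemma 5.1 and the triples $(1,1,1)$, $(1,1,2)$, $(1,1,g)$, $(1,1,2g)$, $(1,2,2g+1)$.

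So none of these numbers lies in the nonempty interval $[N,X-N]$. Also $\mu^+\ge2g-1$. Hence $N\ge2g+3$, and Corollary 4.2 applies.

If $r=1$ there, then $N\le\min(n,X-n)\le\mu^+$. If $r=3$, Proposition 6.1(b) gives $N\le\mu^+$. Both are contradictions.

*Orientation-reversing maps.* Suppose $N=m(f)>\max(\mu^-,2g-2)$. Then $[N,X-N]$ contains no element of $S^-$.

Let $p_1,\dots,p_r$ be the weights of $Z=\zeta_{\bar f}$, and put $n=2g-2+\sum p_i\le X$. The weights are even and $N>g$. So $c_j=0$ for odd $j\le g$, and by symmetry $P$ is even. We claim that $n\in S^-$ and $N\le n$.

For odd $g$, (2) shows that $Z$ is a reciprocal polynomial of degree $2g-2$. Lemma 3.2 proves the claim.

Let $g\ge4$ be even. By (2), $z_g+z_{g-2}=h=1+z_{2g-2}\ge1$, so $r\ge1$. The polynomial $Q=Z\prod(1-t^{p_i})$ is even, has degree $n$, and is reciprocal or antireciprocal. It is congruent to $1$ modulo $t^N$, so $N\le n$. It vanishes at $1$ to order $r-1$. We show that $Q=1\pm t^n$.

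- If $N\le2g+4$, the least even integer that is at least $N$ lies in $\{2g,2g+2,2g+4\}\subset S^-$. So $[N,n-N]$ contains no even integer, and $Q=1\pm t^n$.
- If $N\ge2g+5$, write $P(t)=R(t^2)$. Apply Proposition 4.1 to $R(s)/(1-s)^2$, with parameters $g/2$ and $\lceil N/2\rceil$. Its weights are $1$ and the $p_i/2$. The hypothesis on the interval holds because $3g,4g,4g+4\in S^-$. We get $Q=1-t^n$.

If $Q=1+t^n$, then $r=1$ and $hp_1/2=2$. So $n\in\{2g,2g+2\}\subset S^-$. If $Q=1-t^n$, then $r=2$, and $(1-t^{p_1})(1-t^{p_2})$ divides $(1-t^2)(1-t^n)$. So $p_1,p_2$ divide $n$ and have greatest common divisor $2$. This proves the claim.

Now either $X=n$, or some boundary orbit has period at least $N$, in which case $X-n\ge N$. In both cases $N\le\mu^-$, a contradiction.

*The remaining assertions.* We have $\mu^+\ge\min(2g-1,b-1)$ and $\mu^-\ge\min(2g-2,b)$. So $m^\pm=\mu^\pm$ for $b\ge2g-1$. If $b$ is odd, some boundary orbit has odd period, so $m^-\le b$ and hence $m^-=\mu^-$. Finally, $X>2g-2$, and $\mu^\pm\le X/2$ when $X\notin S^\pm$. ∎

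### Proof of Theorem 3

In both parts $X>4g+2$, so $X\notin S^+$. In the definition of $\mu^+$, a candidate exceeding $N$ requires an element of $S^+$ strictly between $N$ and $X-N$.

(a) Put $N=b-2g+2$. Then $3g+4\le N\le X-N=4g-4$. By Lemma 2.2, the only element of $S^+$ in $[N,X-N]$ is $4g-4$, and it arises only from $p=2g-2$. So $m^+=\mu^+=N$. By Corollary 4.2, every extremal $f$ has
$$\zeta_{\bar f}=(1-t^{4g-4})/(1-t^{2g-2}).$$

An orientation-preserving map of finite order $\sigma$ on a closed surface of genus at least two has zeta function $(1-t^\sigma)^c/\prod(1-t^q)$ with $c>0$. Here $q$ runs over the periods of its exceptional orbits. If $\bar f$ were isotopic to such a map, uniqueness of the product expansion would give exactly one exceptional orbit. This is impossible, because the local monodromies of a cyclic branched cover are nonzero and sum to zero.

(b) Put $n=2g+10$. Then $n\equiv546\pmod{23!}$ and $X=2n+11$. The tuple $(n,3,4,1,2)$ is admissible and has value $n$.

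For $0\le k\le11$, the number $n+k$ lies in $S^+$ exactly when $12+k$ is a divisor of $n+k$ or a sum of three pairwise coprime divisors. The divisors of $n+k$ up to $12+k$ are the same as for $546+k$:

| $k$ | divisors | $k$ | divisors |
|---|---|---|---|
| 0 | 1, 2, 3, 6, 7 | 6 | 1, 2, 3, 4, 6, 8, 12 |
| 1, 5, 11 | 1 | 7 | 1, 7 |
| 2, 10 | 1, 2, 4 | 8 | 1, 2 |
| 3 | 1, 3, 9 | 9 | 1, 3, 5, 15 |
| 4 | 1, 2, 5, 10, 11 | | |

The only solution is $k=0$, with $12=2+3+7$. So $m^+=\mu^+=n$. By Corollary 4.2, an extremal map has boundary periods $2,3,7,n+11$. Since $n+11$ is prime to $42$, Proposition 6.1(a) shows that the map is isotopic to a pseudo-Anosov map. ∎

### Proof of Theorem 5

Here $Z=\zeta_{\bar f}=P/(1-t)$, where $P$ has degree $g-1$ and leading coefficient $\pm1$. So $z_k=h$ for $k\ge g-1$, and $z_{g-2}=h\pm1$.

Suppose $m(f)\ge N>2g-2$. Then $Z$ is $N$-positive, so $h\ge0$.

If $h=0$, then $z_{g-2}=1$ and $z_{2g-4}=0$, which is impossible by squaring a monomial. So $h\ge1$. The $h$ monomials of weight $g-1$ have at least $2h-1$ distinct pairwise products, as one sees by ordering them lexicographically. Since $z_{2g-2}=h$, we get $h=1$. Multiplying by the monomial of weight $g-1$ shows that $z_k\in\{0,1\}$ for all $k$.

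The polynomial $\det(1-t\bar f_*)$ on first homology with $\mathbb F_2$ coefficients is the reduction of $(1-t)P$. It is reciprocal, because $\bar f$ preserves the mod 2 intersection form. So $P$ is reciprocal modulo $2$, and $z_k+z_{g-2-k}$ is odd. It follows that
$$z_k+z_{g-2-k}=1\qquad\text{for all }k.$$
Hence $g$ is odd and $P$ is reciprocal. Proposition 3.4, applied to $Z/(1-t)$, gives $N\le2g$. This proves both bounds.

For sharpness, let $b\ge3g+2$.

If $g$ is odd, join $B(2g;g,2,1)$ and $B(k;k,1,1)$ along one invariant circle, where $k=b-g-2$. Join a Möbius band carrying an irrational rotation to the remaining invariant circle.

If $g$ is even, join $B(2g-2;g-1,2,1)$ and $B(k;k,1,1)$ along one invariant circle, where $k=b-g$. To the orbit of period two, join two Möbius bands that are exchanged, with return map an irrational rotation.

In each case the surface has non-orientable genus $g$ and $b$ boundary circles. The minimum periods are $2g$ and $2g-2$ respectively. ∎
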